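# A short proof that random two-connected series–parallel maps converge to the continuum random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amankwah, Björnberg, Stefánsson, Stufler and Turunen proved that weighted random two-connected series–parallel maps converge, after rescaling, to the Brownian continuum random tree. We give a shorter and more elementary proof under the same hypotheses. We measure distances between pairs of poles instead of between vertices. Along a branch of the decomposition tree, such a distance lies between two sums of i.i.d. variables whose drifts are arbitrarily close. Chernoff's bound then compares the map with the tree, and this single comparison gives both the scaling limit and the sub-Gaussian bound on the diameter.

## 1. Introduction

### The model

Let $\mu$ be a probability distribution on $\{0,2,3,\dots\}$ with mean $1$, whose generating function $f$ is finite at some point larger than $1$. Write $q=\mu(0)\in(0,1)$, and let $\sigma^2$ be the variance of $\mu$.

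Let $T$ be a Bienaymé–Galton–Watson plane tree with offspring law $\mu$. Let $p_n$ be the probability that $T$ has $n$ leaves, and let $T_n$ be $T$ conditioned on this event. We only consider $n$ with $p_n>0$. Since $\mu(1)=0$, the tree $T_n$ has height less than $n$ and fewer than $2n$ nodes. We say *node* for trees and *vertex* for maps.

Label the root $S$ or $P$, and let the labels alternate from one generation to the next. Each node $v$ defines a network $N_v$ with two distinct *poles* $v^-$ and $v^+$:

- If $v$ is a leaf, then $N_v$ is a single edge joining $v^-$ to $v^+$.
- If $v$ is an $S$-node with children $w_1,\dots,w_j$, their networks are joined in series: $v^-=w_1^-$, $w_i^+=w_{i+1}^-$ for $i<j$, and $w_j^+=v^+$.
- If $v$ is a $P$-node with children $w_1,\dots,w_j$, their networks are joined in parallel: $w_i^\pm=v^\pm$ for all $i$.

Let $G_n$ be the network of the root of $T_n$, with or without an extra edge joining its poles. The random map $\mathsf{SP}^\mu_n$ of [1, Section 2] is the version with the extra edge and with the root label chosen by a fair coin. We fix the root label arbitrarily and treat all versions at once, so the networks considered in [1] are covered too.

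We write $d$ for the graph distance in the map and $d_T$ for the distance in the tree. Let $\mathcal T_{\mathbf e}$ be the continuum random tree coded by the normalised Brownian excursion. Positive constants $C,c$ may change from line to line.

**Theorem 1** ([1, Theorems 1.1 and 1.2]).

(a) *There is $c_\mu>0$, depending only on $\mu$, such that $(G_n,c_\mu n^{-1/2}d)\to\mathcal T_{\mathbf e}$ in distribution for the Gromov–Hausdorff topology.*

(b) *There are $C,c>0$ such that $\mathbb P(\operatorname{diam}G_n>x)\le Ce^{-cx^2/n}$ for all $n$ and all $x>0$.*

### Previous work

To our knowledge, the only previous proof is that of Amankwah, Björnberg, Stefánsson, Stufler and Turunen [1]. It adapts the Markov chain method of Curien, Haas and Kortchemski for random dissections [4], and has four main steps.

1. The map is cut into "blobs" whose poles are adjacent, and the tree into matching segments. Several types of segment are shown to have light-tailed sizes.
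2. Distances across successive blobs form a Markov additive process, to which a large deviation theorem of Iscoe, Ney and Nummelin [6] is applied.
3. A renewal estimate converts the number of blobs into height in the tree.
4. These estimates are transferred to $T_n$, with separate arguments for small and large heights.

The diameter bound is proved by a second transfer argument.

### What is new

Our proof uses no blobs, no Markov additive process, no renewal estimate and no division into height regimes. We cut a branch at deterministic intervals of $k$ generations. The pieces are independent, and each cut costs at most $2$ in expected distance, whatever $k$ is. This observation, inequality (3) below, both produces the scaling constant and reduces concentration to Chernoff's bound. It gives the following comparison.

**Theorem 2.** *There is $\gamma\in(0,\infty)$, depending only on $\mu$, with the following property. For every $\varepsilon>0$ there are $C,c>0$ such that, for all $n$ and $r>0$, with probability at least $1-Cn^{7/2}e^{-cr}$,*
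$$
|d(u^-,v^-)-\gamma\, d_T(u,v)|\le \varepsilon\, d_T(u,v)+r\qquad\text{for all }u,v\in T_n .
$$

Both parts of Theorem 1 follow in a few lines, with $c_\mu=\sigma\sqrt q/(2\gamma)$. The proof also gives approximations of $\gamma$ with explicit error $2/k$; see (4).

From [1] and [4] we keep the tree encoding, the union bound over branches and the reduction to common ancestors. Cutting an almost additive quantity into independent blocks is a classical idea from first-passage percolation [5].

### Results used

We quote three standard facts, all about the tree alone. The proof in [1] uses the same three.

- **(T1)** $p_n\ge c\,n^{-3/2}$ [8, 9].
- **(T2)** $\big(T_n,\frac{\sigma\sqrt q}{2\sqrt n}\,d_T\big)\to\mathcal T_{\mathbf e}$ in distribution for the Gromov–Hausdorff topology [8, 9].
- **(T3)** $\mathbb P(\operatorname{diam}T_n>x)\le Ce^{-cx^2/n}$ for all $n$ and $x>0$ [2].

Fact (T3) is needed only for Theorem 1(b). The appendix gives details on these references, including the case of periodic $\mu$.

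## 2. Pairs of poles

In this section the labelled tree is arbitrary and finite. Write $u\preceq v$ if $u$ is an ancestor of $v$ or $u=v$.

The *left path* of a node $v$ is a path from $v^-$ to $v^+$ in $N_v$, defined recursively. For a leaf, it is the single edge. For an internal $S$-node, it is the concatenation of the left paths of the children. For an internal $P$-node, it is the left path of the first child. Let $\lambda_v$ be its length, and put $L=\max_v\lambda_v\ge1$. The left path of $v$ visits the poles of all children of $v$, so
$$
\text{the poles of a node and of its children are at mutual distances at most }L. \tag{1}
$$

Put $\partial v=\{v^-,v^+\}$ and
$$
D(u,v)=\min\{d(x,y):x\in\partial u,\ y\in\partial v\}.
$$

Call a vertex of $N_w$ *inner* if it is not in $\partial w$. By construction, every edge at an inner vertex of $N_w$ belongs to $N_w$. This gives the *separation property*: a path from a vertex of $N_w$ to a vertex that is not inner in $N_w$ must meet $\partial w$. Note also that a pole of $u$ can be inner in $N_w$ only if $u$ is a strict descendant of $w$.

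**Lemma 3.**

(a) *If $u\preceq w\preceq v$, then*
$$0\le D(u,v)-D(u,w)-D(w,v)\le d(w^-,w^+).$$

(b) *If $u\preceq v$, then $D(u,v)$ depends only on the labelled subtree rooted at $u$, with $v$ marked and the strict descendants of $v$ deleted.*

(c) *If $w$ is the last common ancestor of $u$ and $v$, then*
$$0\le d(u^-,w^-)+d(w^-,v^-)-d(u^-,v^-)\le 2L.$$

*Proof.* (a) Every path from $\partial v$ to $\partial u$ meets $\partial w$, which gives the lower bound. The upper bound is the triangle inequality.

(b) A shortest path from $\partial u$ to $\partial v$ meets $\partial u$ only at its first vertex and $\partial v$ only at its last. By separation, all its edges lie in $N_u$ and none lies in $N_v$.

(c) The lower bound is the triangle inequality. The upper bound is trivial if $w\in\{u,v\}$. Otherwise, let $w'$ be the child of $w$ with $w'\preceq v$. A geodesic from $v^-$ to $u^-$ meets $\partial w'$, so by (1) it passes within distance $L$ of $w^-$. ∎

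## 3. Left paths are short

Call a random variable $X$ *light-tailed* if $\mathbb Ee^{\theta|X|}<\infty$ for some $\theta>0$. Finite sums of light-tailed variables are light-tailed, by Hölder's inequality. Let $\lambda^P$ and $\lambda^S$ be the length of the left path of the root of $T$ when the root is labelled $P$ and $S$, respectively.

**Lemma 4.** *Both $\lambda^P$ and $\lambda^S$ are light-tailed, and $\mathbb E\lambda^S=2$.*

*Proof.* The function $x\mapsto q+(1-q)f(x)$ fixes $1$ and has slope $1-q<1$ there. So we can choose $x,y>1$ with $f(x)<y$ and $q+(1-q)y<x$. For some $z>1$ we then have
$$
qz+(1-q)y\le x,\qquad qz+f(x)-q\le y .
$$
Let $A_h$ and $B_h$ be the expectations of $z^{\lambda^P}$ and $z^{\lambda^S}$ restricted to the event that $T$ has height less than $h$. Then $A_0=B_0=0$, and decomposing at the root gives
$$
A_{h+1}\le qz+(1-q)B_h,\qquad B_{h+1}=qz+f(A_h)-q .
$$
By induction, $A_h\le x$ and $B_h\le y$ for all $h$. Since $T$ is almost surely finite, letting $h\to\infty$ proves the first claim.

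The same decomposition gives $\mathbb E\lambda^P=q+(1-q)\mathbb E\lambda^S$ and, as $\mu$ has mean $1$, $\mathbb E\lambda^S=q+\mathbb E\lambda^P$. Hence $\mathbb E\lambda^S=2$. ∎

## 4. Distances along one branch

We use the standard size-biased tree $\widehat T_h$, which has a distinguished branch $v_0,\dots,v_h$ starting at the root. Independently for each $i<h$, the node $v_i$ has $j$ children, of which $v_{i+1}$ is the $l$-th, with probability $\mu(j)$ for each pair $1\le l\le j$. These probabilities sum to $1$ because $\mu$ has mean $1$. The other children of $v_i$ are its *side children*. There is at least one, because $\mu(1)=0$. All side children, and $v_h$, are the roots of independent copies of $T$.

For a finite tree $t$ and a node $v\in t$ of height $h$, multiplying these probabilities gives
$$\mathbb P\big((\widehat T_h,v_h)=(t,v)\big)=\mathbb P(T=t).$$
Hence, for any set $\mathcal B$ of trees with a marked node,
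$$
\mathbb P\big(\exists v:(T_n,v)\in\mathcal B\big)\le \frac1{p_n}\sum_{h<n}\mathbb P\big((\widehat T_h,v_h)\in\mathcal B\big). \tag{2}
$$

The next lemma is the main step.

**Lemma 5.** *There is $\gamma\in(0,\infty)$ with the following property. For every even $k\ge2$ there is $\theta>0$ such that, for all $m\ge1$ and $s>0$, in $\widehat T_{mk}$ with root labelled $P$,*
$$
\mathbb P\big(|D(v_0,v_{mk})-\gamma mk|>3m+s\big)\le 2e^{-\theta s}.
$$

*Proof.* **Two i.i.d. sums.** For $0\le i<m$, let $X_i=D(v_{ik},v_{(i+1)k})$, and let $Y_i$ be the length of the left path of the first side child of $v_{ik}$. Each $v_{ik}$ is a $P$-node because $k$ is even. By Lemma 3(b), the pairs $(X_i,Y_i)$ are i.i.d., and their law does not depend on $m$. By Lemma 4, $Y_i$ is light-tailed with mean $2$.

A $P$-node has the same poles as its children, so $d(v_{ik}^-,v_{ik}^+)\le Y_i$. Repeated use of Lemma 3(a) therefore gives
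$$
\sum_{i<m}X_i\ \le\ D(v_0,v_{mk})\ \le\ \sum_{i<m}(X_i+Y_i). \tag{3}
$$

The $X_i$ are light-tailed too. Indeed, let $Z_i$ be the sum of $\lambda_w$ over the side children $w$ of $v_i$. Then $d(v_i^-,v_{i+1}^-)\le Z_i$, so $X_0\le Z_0+\dots+Z_{k-1}$. Moreover $\mathbb Ez^{Z_i}=f'(\mathbb Ez^{\lambda})$, where $\lambda$ is $\lambda^S$ or $\lambda^P$. By Lemma 4, this is finite for $z>1$ close to $1$.

**The constant.** Put $a_k=\mathbb ED(v_0,v_k)$. Taking expectations in (3) gives $ma_k\le a_{mk}\le m(a_k+2)$. Thus, for all even $j,k\ge2$,
$$
\frac{a_j}{j}\le\frac{a_{jk}}{jk}\le\frac{a_k+2}{k}.
$$
So $\gamma:=\sup_{j\text{ even}}a_j/j$ satisfies
$$
a_k\le\gamma k\le a_k+2\qquad\text{for every even }k\ge2. \tag{4}
$$
With positive probability, $v_2$ is the first child of $v_1$ and $v_4$ is the last child of $v_3$. On this event $v_4^+=v_2^+$ is inner in $N_{v_1}$, and $v_4^-$ is inner in $N_{v_3}$. Neither is then a pole of $v_0$, so $D(v_0,v_4)\ge1$. Hence $\gamma\ge a_4/4>0$.

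**Chernoff's bound.** The variables
$$U_i=a_k-1-X_i,\qquad V_i=X_i+Y_i-a_k-3$$
are light-tailed with mean $-1$. So there is $\theta>0$ with $\mathbb Ee^{\theta U_0}\le1$ and $\mathbb Ee^{\theta V_0}\le1$. By Markov's inequality, each of $\sum_{i<m}U_i$ and $\sum_{i<m}V_i$ exceeds $s$ with probability at most $e^{-\theta s}$. If neither does, then (3) gives
$$
m(a_k-1)-s\le D(v_0,v_{mk})\le m(a_k+3)+s .
$$
Together with (4), this proves the lemma. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Fix an even $k\ge3/\varepsilon$. For $s>0$, consider the following two properties of $T_n$:

1. $L\le s$.
2. $|D(u,v)-\gamma mk|\le3m+s$ whenever $u$ is a $P$-node, $u\preceq v$, and $d_T(u,v)=mk$ for an integer $m\ge0$.

We bound their failure probabilities with (2) and (T1). By Lemma 4, the first fails with probability at most $Cn^{3/2}\cdot n\,e^{-cs}$. For the second, there are at most $n$ choices of $h$ in (2), and then at most $n$ choices of the ancestor $u=v_{h-mk}$. The subtree rooted at $u$ is a copy of $\widehat T_{mk}$, so Lemmas 3(b) and 5 give the bound $Cn^{3/2}\cdot n^2e^{-\theta s}$.

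Thus both properties hold with probability at least $1-Cn^{7/2}e^{-cs}$. Assume that they hold, so that in particular $s\ge1$. Set
$$
\Delta(u,v)=|d(u^-,v^-)-\gamma\,d_T(u,v)| .
$$
By (1), moving $u$ or $v$ along one edge of the tree changes $\Delta(u,v)$ by at most $L+\gamma\le(1+\gamma)s$.

Suppose first that $u$ is a strict ancestor of $v$. Move $u$ at most one step towards $v$ to reach a $P$-node $u'$. Then move $v$ at most $k-1$ steps towards $u'$ to reach a node $v'$ with $d_T(u',v')=mk$ for some integer $m\ge0$. By (1), $d(u'^-,v'^-)$ differs from $D(u',v')$ by at most $2s$. So the second property gives $\Delta(u',v')\le3m+3s$. Since $3m\le\varepsilon\,d_T(u,v)$, we obtain
$$
\Delta(u,v)\le\varepsilon\,d_T(u,v)+Ks,\qquad\text{where }K=3+k(1+\gamma).
$$
This also holds when $u=v$.

For arbitrary $u,v$ with last common ancestor $w$, we have $d_T(u,v)=d_T(w,u)+d_T(w,v)$. Lemma 3(c) then gives
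$$
\Delta(u,v)\le\Delta(w,u)+\Delta(w,v)+2L\le\varepsilon\,d_T(u,v)+(2K+2)s .
$$
Take $s=r/(2K+2)$. ∎

*Proof of Theorem 1.* Every vertex of $G_n$ is a pole of a leaf, so it lies within distance $1$ of the set $W=\{v^-:v\in T_n\}$.

(a) The pairs $(v,v^-)$ form a correspondence between $T_n$ and $W$. The Gromov–Hausdorff distance between two spaces is at most half the distortion of any correspondence between them. So for each $\varepsilon>0$, Theorem 2 with $r=n^{1/4}$ shows that, with probability tending to $1$,
$$
d_{\mathrm{GH}}\big((G_n,d),(T_n,\gamma d_T)\big)\le1+\tfrac12\big(\varepsilon\operatorname{diam}T_n+n^{1/4}\big).
$$
By (T2), the sequence $n^{-1/2}\operatorname{diam}T_n$ is tight. As $\varepsilon$ is arbitrary, the left side divided by $\sqrt n$ tends to $0$ in probability. Now (T2) gives the claim with $c_\mu=\sigma\sqrt q/(2\gamma)$.

(b) We have $\operatorname{diam}G_n\le n$, and we may enlarge $C$. So it suffices to treat $\max(6,\sqrt n)\le x\le n$. On the event of Theorem 2 with $\varepsilon=1$ and $r=x/3$,
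$$\operatorname{diam}G_n\le2+(\gamma+1)\operatorname{diam}T_n+x/3.$$
Since $2\le x/3$ and $n^{7/2}\le x^7$, it follows that
$$
\mathbb P(\operatorname{diam}G_n>x)\le\mathbb P\Big(\operatorname{diam}T_n>\frac{x}{3(\gamma+1)}\Big)+Cx^7e^{-cx}.
$$
Both terms are at most $Ce^{-cx^2/n}$ for suitable constants: the first by (T3), and the second because $x\ge x^2/n$. ∎

## Appendix. Sources for the facts about trees

Facts (T1) and (T2) are due to Kortchemski [8] and Rizzolo [9]. Both papers assume aperiodicity for convenience and note that the assumption can be removed. For completeness, we derive (T1)–(T3) from published statements that do not make this assumption.

**(T1).** By [9, Proposition 1], the number of leaves of $T$ has the law of the total size of a critical Bienaymé–Galton–Watson tree with offspring generating function $q/\big(1-(f(z)-q)/z\big)$. This offspring law has finite positive variance. For such a law with span $b$, the size is congruent to $1$ modulo $b$, and along these values the probability of size $n$ is asymptotic to a positive multiple of $n^{-3/2}$ [7, Section 18].

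**(T2).** Consider uniform plane trees with $M\to\infty$ nodes and prescribed numbers of nodes of each outdegree. Suppose that the empirical outdegree law converges to $\mu$ together with its second moment, and that the largest outdegree is $o(\sqrt M)$. By [3, Theorem 1], these trees, rescaled by $\sigma/(2\sqrt M)$, converge to $\mathcal T_{\mathbf e}$.

Given its outdegree counts, $T_n$ is uniform, and its size $M$ lies in $[n,2n]$. The outdegrees of $T$ in depth-first order are the initial terms of an i.i.d. sequence with law $\mu$. Fix $\delta>0$, and let $g$ be the indicator of an integer or the function $x^2$. Since $\mu$ has all moments, each of the following events has probability $o(n^{-3/2})$:

- for some $M\in[n,2n]$, the average of $g$ over the first $M$ terms differs from its mean by more than $\delta$;
- one of the first $2n$ terms exceeds $n^{1/4}$.

By (T1), the hypotheses of [3] therefore hold in probability for $T_n$, and $n/M\to q$ in probability. This gives (T2).

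**(T3).** A uniform tree with $M$ nodes and prescribed outdegrees, none equal to $1$, has height at least $x$ with probability at most $5e^{-cx^2/M}$, for an absolute constant $c>0$ [2, Theorem 6 and Proposition 8 in the arXiv version]. Condition $T_n$ on its outdegree counts, and use $M<2n$ and the fact that the diameter is at most twice the height.
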